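\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hr}{\widetilde{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
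\DeclareMathOperator{\dlog}{dlog}

\title{A Tate duality theorem for Galois symbols over higher local fields; integral multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two semi-abelian varieties with split semistable reduction over a $p$-adic field, $p\geq5$, Gazaki determined the annihilator of the image of the Galois symbol under Tate duality. We prove such a theorem for $d+1$ semi-abelian varieties $G_0,\dots,G_d$ with split semistable reduction over a $d$-dimensional local field. There is no restriction on $d$, on $p$, on the characteristic of the field, or on the modulus $n$. The annihilator consists of the multilinear forms $G_0[n]\times\dots\times G_d[n]\to\Z/n(d)$ that respect a filtration and extend, as sections of syntomic complexes, over specified valuation rings of the field. For abelian varieties with good reduction, we deduce a formula for the image in the ordinary case and a sharp vanishing theorem for small ramification.
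\end{abstract}

\maketitle

\section{Introduction}

To semi-abelian varieties $G_0,\dots,G_d$ over a field $k$, Somekawa \cite{So} attached a group $K(k;G_0,\dots,G_d)$. It is generated by symbols $\{x_0,\dots,x_d\}_{L/k}$, where $L/k$ is finite and $x_i\in G_i(L)$. For $n$ invertible in $k$, the Kummer maps $\delta$ define the \emph{Galois symbol}
\[s_n:K(k;G_0,\dots,G_d)/n\to H^{d+1}(k,G_0[n]\otimes\dots\otimes G_d[n]),\]
which sends such a generator to $\mathrm{Cor}_{L/k}(\delta x_0\cup\dots\cup\delta x_d)$.

We determine the image of $s_n$ when $k$ is a \emph{$d$-local field}, $d\geq1$. This means that $k=k_d$, that each $k_j$ with $j\geq1$ is a complete discretely valued field with residue field $k_{j-1}$, and that $k_0$ is finite, say of characteristic $p$. The target of $s_n$ is then the top cohomology group, and it is dual to
\[\Hom_{\Gamma_k}(G_0[n]\otimes\dots\otimes G_d[n],\mu_n^{\otimes d}),\]
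where $\Gamma_k$ is the absolute Galois group. The problem is to say which of these multilinear forms annihilate the image. We recall some known cases.

\begin{exmp}
If all the $G_i$ are $\G_m$, then $s_n$ is surjective. This is due to Tate \cite{Ta} for $p$-adic fields; see \cite{Ka1,BK} for higher local fields. Over a $p$-adic field, the symbol for a Jacobian and $\G_m$ was studied by Bloch \cite{Bl} and Saito \cite{Sa}. For duality for a single abelian variety over a higher local field, see Koya \cite{Ko}.
\end{exmp}

\begin{exmp}\label{gazaki}
Let $k$ be a finite extension of $\Q_p$, and suppose that $p\geq5$ or $p\nmid n$. For abelian varieties $A,B$ with good reduction, Gazaki \cite{Ga1} proved that a pairing $A[n]\times B[n]\to\mu_n$ annihilates the image of $s_n$ exactly when it extends to the finite flat models over $\cO_k$. She expected the restriction on $p$ to be unnecessary. In \cite{Ga2}, following a suggestion of Kato, she treated two semi-abelian varieties with split semistable reduction. The annihilator then consists of the pairings that respect the filtrations by finite and toric parts and extend over $\cO_k$ on the abelian pieces.
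\end{exmp}

For $d\geq2$, even the statement requires something new. The module $\mu_p^{\otimes d}$ has no natural finite flat model, and Cartier duality does not turn a form in three or more variables into a morphism of group schemes. Moreover, $k$ has a chain of $d$ valuation rings, and all of them enter the answer.

\subsection{A filtration and integral forms}
Put $V_d=k$, and let $V_{j-1}\subset V_j$ be the inverse image of the ring of integers $\cO_{k_j}\subset k_j$. This gives henselian valuation rings
\[V=V_0\subset V_1\subset\dots\subset V_{d-1}=\cO_k\subset V_d=k,\]
where $V_j$ has residue field $k_j$.

\begin{defn}\label{split}
A semi-abelian variety $G$ over $k$ has \emph{split semistable reduction} if there are semi-abelian varieties $G^{(j)}$ over $k_j$ with split maximal tori, such that $G^{(d)}=G$ and such that $G^{(j)}$ and $G^{(j-1)}$ are the two fibres of a semi-abelian scheme over $\cO_{k_j}$ for $1\leq j\leq d$.
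\end{defn}

For $d=1$ this is the hypothesis of \cite{Ga2}. In Section \ref{background} we attach to such a $G$ finite flat group schemes over $V$,
\[G[n]^f\supset G[n]^{t,1}\supset\dots\supset G[n]^{t,d},\]
whose generic fibres are subgroups of $G[n]$. The \emph{finite part} $G[n]^f$ lifts $G^{(0)}[n]$. The \emph{$l$-th toric part} $G[n]^{t,l}$ lifts the $n$-torsion of the maximal torus of $G^{(l-1)}$.

Let $\Z/n(i)$ be the syntomic complexes of Bhatt--Morrow--Scholze and Bhatt--Lurie \cite{BMS,BL}.

\begin{defn}\label{form}
Let $H_1,\dots,H_r$ be finite flat group schemes killed by $n$ over a valuation ring or a field $W$. A \emph{form of weight $i$} over $W$ is an element of $H^0(H_1\times\dots\times H_r,\Z/n(i))$ that is additive in each variable.
\end{defn}

Over a field in which $n$ is invertible, this is a Galois equivariant map $\bigotimes H_l\to\mu_n^{\otimes i}$. In weight $1$ it is a multilinear morphism to $\mu_n$, over any $W$. A form $g$ of weight $d$ on $\prod G_i[n]$ defines cup products
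\[g_*(\delta x_0,\dots,\delta x_d)\in H^{d+1}(L,\Z/n(d))\simeq\Z/n,\qquad x_i\in G_i(L).\]
We say that $g$ \emph{annihilates the symbols} if these vanish for all finite $L/k$ and all $x_i$. For $n$ invertible in $k$, this means that $g$ is orthogonal to the image of $s_n$ (\S\ref{duality}). The definition also makes sense when the characteristic of $k$ divides $n$.

\subsection{Statement of the main theorem}

\begin{theo}\label{main}
Let $k$ be a $d$-local field of any characteristic, let $n\geq1$, and let $G_0,\dots,G_d$ be semi-abelian varieties over $k$ with split semistable reduction. For a permutation $\sigma$ of $\{0,\dots,d\}$ and for $0\leq j\leq d$, put
\[\Pi_{\sigma,j}=\prod_{l=0}^{j}G_{\sigma(l)}[n]^f\times\prod_{l=j+1}^{d}G_{\sigma(l)}[n]^{t,l}.\]
A form $g$ of weight $d$ on $G_0[n]\times\dots\times G_d[n]$ annihilates the symbols if and only if, for every $\sigma$,
\begin{enumerate}
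\item the restriction of $g$ to $(\Pi_{\sigma,0})_k$ is zero;
\item for $1\leq j\leq d$, the restriction of $g$ to $(\Pi_{\sigma,j})_k$ extends to a form over $V_{j-1}$.
\end{enumerate}
In particular, for $n$ invertible in $k$, these conditions describe the exact annihilator of the image of $s_n$ under Tate duality.
\end{theo}

For $d=1$, condition (1) says that the finite part of each factor is orthogonal to the toric part of the other. Condition (2) then says that the pairing of the abelian pieces extends over $\cO_k$. So the case $d=1$ is the main theorem of \cite{Ga2}, now including $p=2,3$ and local fields of characteristic $p$.

Condition (2) is automatic when $n$ is invertible in $k_{j-1}$. The substance of the theorem lies in the remaining, wildly ramified cases. The central one is the following, where no assumption is made on the reduction below $k_{d-1}$.

\begin{theo}\label{good}
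Let $\cA_0,\dots,\cA_d$ be abelian schemes over the discrete valuation ring $\cO_k$ of a $d$-local field $k$. A form of weight $d$ on $\prod\cA_i[n]_k$ annihilates the symbols if and only if it extends over $\cO_k$.
\end{theo}

\subsection{Applications}
Suppose that $\cO_k$ has mixed characteristic and absolute ramification index $e$. For $d+1$ abelian varieties with good reduction, we show in Section \ref{apps} that every $s_n$ vanishes if $e<p-1$. This bound is sharp and does not depend on $d$. We also compute the image for ordinary reduction.

For arbitrary semi-abelian varieties, Theorem \ref{main} determines the $\ell$-primary part of the annihilator for every prime $\ell>2\max_i\dim G_i+1$. At the smaller primes we determine it only up to a bounded factor (Corollary \ref{arbitrary}). Example \ref{twist} shows that this factor cannot be removed from the statement.

\subsection{A remark about the method}
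We identify forms on the torsion of $r$ abelian schemes with a summand of the degree $r$ syntomic cohomology of their product. Over a field, in weight one and for $r=2$, this resembles the K\"unneth formula of Skorobogatov and Zarhin \cite{SZ}. A form that does not extend then gives a wildly ramified cohomology class, and we must find a point at which this class is nonzero.

For Brauer classes over $p$-adic fields such points exist by a theorem of Saito and Sato \cite{SS}, which is an input of \cite{Ga1}. In the appendix we prove the analogue for classes of degree $d+1$ over $d$-local fields. We use an idea of Bright and Newton \cite{BN}, namely that Kato's refined Swan conductor governs the variation of a class on small discs. See also \cite{KM} for Brauer classes in equal characteristic. As in \cite{Ga2}, semistable reduction is handled by uniformization. The theorems of Example \ref{gazaki} are not used.

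\subsection{Notation}
Group schemes are commutative, and their cohomology is flat cohomology. All rings are $\Z_{(p)}$-algebras. We write $\{y_1,\dots,y_q\}$ for the cup product of the Kummer classes of units $y_i$. Differential forms are absolute unless a base is shown. We choose $t_j\in V$ lifting a uniformizer of $k_j$, so that $V_j=V_{j-1}[1/t_j]$. A finite extension $L$ of $k$ is again $d$-local, with residue fields $L_j$ and valuation rings $V_{j,L}$. We put $V_L=V_{0,L}$.

\section{Background material}\label{background}

\subsection{Syntomic complexes}
The prime-to-$p$ part of $\Z/n(i)$ is the usual \'etale Tate twist. We use the following properties, for $i\geq0$.

\smallskip
\noindent(S1) The complexes $R\Gamma(-,\Z/n(i))$ have products, satisfy flat descent and the projective bundle formula, and commute with filtered colimits of rings. They compute the cohomology of $\Z/n$ for $i=0$, of $\mu_n$ for $i=1$, and of $\mu_n^{\otimes i}$ where $n$ is invertible. On a regular $\F_p$-scheme, $\Z/p^m(i)=W_m\Omega^i_{\log}[-i]$. See \cite[\S\S8.4, 9.1]{BL} and \cite[\S1.1]{BM2}.

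\smallskip
\noindent(S2) Let $R$ be a ring and $\jmath:\Spec R[1/p]\to\Spec R$ the inclusion. The cone of
\[R\Gamma_{\text{\'et}}(R,\jmath_!\mu_p^{\otimes i})\to R\Gamma(R,\Z/p(i))\]
has a finite filtration, natural in $R$, with graded pieces of the form $L\Omega^a_{R/\Z}\otimes^L\F_p[-b]$, $b\geq a$. Indeed, the cone is the syntomic cohomology of the $p$-completion \cite[\S8.4]{BL}. Modulo $p$, only finitely many graded pieces of the Nygaard filtration contribute to it (\cite[\S7.4]{BMS}, \cite[\S5]{AMMN}). Each of these is the fibre of a map between finite extensions of complexes $L\Omega^a[-a]$ \cite[Remark 5.5.8]{BL}.

For $\F_p$-algebras there is also a finite natural filtration with graded pieces $L\Omega^a_{R/\F_p}[-b]$, $b\geq a$ \cite[Lemma 4.19]{EM}. In particular, syntomic cohomology commutes with sifted colimits of animated $\F_p$-algebras.

\smallskip
\noindent(S3) If $W$ is a henselian valuation ring with residue field $\kappa$, then
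\[H^{i+1}(W,\Z/n(i))\simeq H^{i+1}(\kappa,\Z/n(i)).\]
For the $p$-part in residue characteristic $p$, this follows from \cite[Theorem 5.2]{AMMN}.

\smallskip
\noindent(S4) Let $\cX$ be smooth over a complete discrete valuation ring of residue characteristic $p$. Let $\jmath:X\to\cX$ and $\imath:Y\to\cX$ be its generic and special fibres. For $n=p^m$ and $i\geq1$ there is a natural exact triangle on $\cX_{\text{\'et}}$,
\[\Z/n(i)_{\cX}\to\tau_{\leq i}R\jmath_*\Z/n(i)_X\to\imath_*\Z/n(i-1)_Y[-1].\]
In mixed characteristic, the cone of the first map is the quotient of $R^i\jmath_*\mu_n^{\otimes i}$ by the symbols of units, placed in degree $i$ \cite[Theorem 1.8]{BM2}. This quotient is $W_m\Omega^{i-1}_{Y,\log}$ by \cite[Theorem 1.4]{BK}. In equal characteristic the triangle follows from the Gersten resolution of $W_m\Omega^i_{\log}$ \cite{Sh}.

\subsection{Tate duality}\label{duality}
By Kato \cite{Ka1,Ka2}, the group $H^{d+1}(k,\Z/n(d))$ is cyclic of order $n$. It is generated by $\chi\cup\{t_1,\dots,t_d\}$, where $\chi$ generates $H^1(V,\Z/n)$. Also $\mathrm{cd}_\ell\,k\leq d+1$ for $\ell\neq\mathrm{char}\,k$, and $\dim_k\Omega^1_k=d$ if $\mathrm{char}\,k=p$. Thus $H^{d+2}(k,\Z/n(d+1))=0$. Applying these facts to the residue fields and using (S3), we obtain
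\begin{gather}
H^{j+1}(V_{j-1},\Z/n(j))=0\qquad(1\leq j\leq d),\label{vanish}\\
-\cup\{t_{j+1},\dots,t_d\}:H^{j+1}(V_j,\Z/n(j))\xrightarrow{\ \sim\ }H^{d+1}(k,\Z/n(d))\qquad(0\leq j\leq d).\label{cup}
\end{gather}

Let $n$ be invertible in $k$. Corestriction from a finite extension is surjective in top degree, hence bijective on $H^{d+1}(-,\mu_n^{\otimes d})$. For a finite $\Z/n[\Gamma_k]$-module $M$, the pairing
\[H^{d+1}(k,M)\times\Hom_{\Gamma_k}(M,\mu_n^{\otimes d})\to\Z/n,\qquad(z,g)\mapsto g_*z,\]
is therefore perfect if $M$ is induced from $\mu_n^{\otimes d}$ over a finite extension. It is perfect for all $M$ by right exactness. The bijectivity of corestriction also shows that $g$ is orthogonal to the image of $s_n$ exactly when it annihilates the symbols.

\subsection{Embeddings in abelian schemes}\label{embed}
By a theorem of Raynaud \cite[Th\'eor\`eme 3.1.1]{BBM}, a finite flat group scheme $H$ over a local ring embeds in a projective abelian scheme $\cB$. Put $\cA=\cB/H$. If $n$ kills $H$, multiplication by $n$ on $\cA$ factors as $\cA\to\cB\to\cA$. This gives a faithfully flat homomorphism $\cA[n]\to H$.

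\subsection{The filtration of $G[n]$}\label{filtration}
Let $G$ have split semistable reduction. We construct $H=G[n]^f$ over $V$, with $H_k$ open in $G[n]$, by induction on $d$. For $d=0$, put $H=G[n]$.

For $d\geq1$, let $F=k_{d-1}$ and let $\overline V$ be the image of $V$ in $F$, so that $V=\cO_k\times_F\overline V$. Let $\cG$ be the semi-abelian model of $G$ over $\cO_k$, with special fibre $\overline G$. Let $P$ be the finite part of the quasi-finite group scheme $\cG[n]$, so that $P_F=\overline G[n]$. By induction we have $\overline H=\overline G[n]^f$ over $\overline V$. Its generic fibre lifts to a unique open and closed subgroup $H_{\cO_k}$ of $P$. We glue $H_{\cO_k}$ and $\overline H$ along $F$, by Milnor patching of their Hopf algebras, to obtain $H$.

Let $N_l=N_l(G)$ be the cocharacter group of the maximal torus of $G^{(l-1)}$. Subtori extend to subtori of semi-abelian models \cite[I.2.9]{FC}, so $N_d\subset\dots\subset N_1$ are direct summands. By Cartier duality and Hensel's lemma, homomorphisms from $\mu_n$ to a finite flat group scheme lift uniquely over a henselian local ring. Hence $N_1\otimes\mu_n\subset H_{k_0}$ lifts to a subgroup of $H$, and we put
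\[G[n]^{t,l}=N_l\otimes\mu_n\subset G[n]^f.\]
By uniqueness of lifts, its fibre over $k_{l-1}$ is the $n$-torsion of the maximal torus of $G^{(l-1)}$. We regard $\nu\in N_l$ as a homomorphism $\mu_n\to G[n]^f$. These constructions commute with finite extensions of $k$.

\subsection{Uniformization}\label{unif}
Let $\cG^\sharp$ be the Raynaud extension of $\cG$. It is an extension of an abelian scheme over $\cO_k$ by the split torus with cocharacter group $N_d$, and it has the same formal completion as $\cG$. In particular $\cG^\sharp[n]=P$. The rigid analytic group attached to $G$ is the quotient of that of $\cG^\sharp_k$ by a constant lattice (\cite[III.8.1]{FC}, \cite[\S4.2]{Ra}). Thus $\cG^\sharp(k)\to G(k)$ is surjective, and it is compatible with the Kummer maps and the inclusion $P_k\subset G[n]$.

\section{Proofs of the main results}

\subsection{Some preliminary computations}
Let $W$ be a valuation ring, possibly a field. A $W$-scheme is \emph{syntomic} if it is flat, finitely presented and a local complete intersection. Finite flat group schemes and their torsors are syntomic.

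Let $\cX=\cA_1\times\dots\times\cA_r$ be a product of abelian schemes over $W$, with $r\geq0$. Let $\epsilon_l:\cX\to\cX$ replace the $l$-th coordinate by zero. The \emph{reduced part} $\Hr^q$ of a cohomology group of $\cX$ is the image of the projector $\prod_l(1-\epsilon_l^*)$. Taking reduced parts preserves natural exact sequences. Our first lemma is a version of the theorem of the cube.

\begin{lem}\label{cube}
If $T$ is syntomic over $W$, then $\Hr^q(\cX_T,\Z/n(i))=0$ for $q<r$. Every class in $\Hr^r(\cX_T,\Z/n(i))$ is additive in each of the $r$ variables.
\end{lem}

\begin{proof}
For the vanishing we may assume that $T$ is affine and $n$ is prime. For an \'etale sheaf of $\Z/n$-modules pulled back from $T$, it follows from proper base change and the K\"unneth formula on geometric fibres. This settles the case $n\neq p$ and the term $\jmath_!\mu_p^{\otimes i}$ of (S2).

Put $\Lambda=\F_p$ if $p=0$ in $W$, and $\Lambda=\Z$ otherwise. By (S2) and the transitivity triangle for cotangent complexes, it remains to treat the complexes
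\[R\Gamma(\cX,\Omega^b_{\cX/W})[-b]\otimes^L_W\bigl(L\Omega^c_{T/\Lambda}\otimes^L_\Lambda\F_p\bigr)[-c].\]
The Hodge cohomology of $\cX$ is free over $W$, and by K\"unneth its reduced part lies in total degrees $\geq r$. The cotangent complex $L_{W/\Lambda}$ has Tor-amplitude in $[-1,0]$ by \cite[Theorem 6.5.8]{GR}, and hence so does $L_{T/\Lambda}$. Since $T$ is flat over $\Lambda$, the second factor lies in degrees $\geq0$. This proves the vanishing.

The failure of additivity in one variable is a reduced class of degree $r$ on a product of $r+1$ abelian schemes, so it is zero.
\end{proof}

For $r=0$ the lemma says that there is no negative cohomology. So $\cS(i)=H^0(-,\Z/n(i))$ is a sheaf on syntomic $W$-schemes for the syntomic topology, and it maps to $\Z/n(i)$. Sheaves of this kind go back to Fontaine and Messing \cite{FM}. A form of weight $i$ is a multilinear map of sheaves $h:H_1\times\dots\times H_r\to\cS(i)$, and this makes sense over any syntomic $T$. For $a_l\in H^1(T,H_l)$, cup product gives a class
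\[h_*(a_1,\dots,a_r)\in H^r(T,\Z/n(i)).\]
It is computed by applying $h$ to \v Cech cocycles of the torsors $a_l$. It therefore commutes with all pullbacks, including changes of $W$.

Let $\delta_l\in H^1(\cX,\cA_l[n])$ be the pullback of the torsor $[n]:\cA_l\to\cA_l$. For a form $h$ on $\prod\cA_l[n]$, put $\alpha_h=h_*(\delta_1,\dots,\delta_r)$. Its value at a point $(x_1,\dots,x_r)$ is $h_*(\delta x_1,\dots,\delta x_r)$.

\begin{lem}\label{kunneth}
For $T$ syntomic over $W$, the map $h\mapsto\alpha_h$ is an isomorphism from the group of forms of weight $i$ on $\prod\cA_l[n]$ over $T$ onto $\Hr^r(\cX_T,\Z/n(i))$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $\cX'=\prod_{l<r}\cA_l$, $\cA=\cA_r$, $H=\cA[n]$, and $P^q(T')=\Hr^q(\cX'_{T'},\Z/n(i))$. Descent along $[n]:\cA_T\to\cA_T$ gives a spectral sequence
\[E_1^{a,b}=P^b(\cA\times H^a\times T)\Rightarrow P^{a+b}(\cA_T).\]
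By Lemma \ref{cube}, the rows $b<r-1$ vanish, and $E_1^{a,r-1}=P^{r-1}(H^a\times T)$. This row is the bar complex for the trivial action of $H$. We obtain an exact sequence
\[0\to\Hom_T(H,P^{r-1})\to P^r(\cA_T)\xrightarrow{[n]^*}P^r(\cA_T).\]
We have $P^r(\cA_T)=P^r(T)\oplus\Hr^r(\cX_T,\Z/n(i))$. The map $[n]^*$ is the identity on the first summand, and it is zero on the second by additivity. Hence $\Hom_T(H,P^{r-1})\simeq\Hr^r(\cX_T,\Z/n(i))$.

This isomorphism sends $f$ to the image of $f_*\delta_r\in H^1(\cA_T,P^{r-1})$ under the edge map of the Leray spectral sequence. By induction, cup product with $\delta_1,\dots,\delta_{r-1}$ identifies $P^{r-1}$ with the sheaf of forms in the first $r-1$ variables. So the isomorphism is $h\mapsto\pm\alpha_h$.
\end{proof}

The next lemma allows us to remove a variable that ranges over $\mu_n$.

\begin{lem}\label{cancel}
The map $\cS(i)\to\mathcal{H}om(\mu_n,\cS(i+1))$ given by multiplication has a natural retraction. It is an isomorphism if $W$ is a field.
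\end{lem}

\begin{proof}
Let $c\in H^2(\mathbb P^1_T,\mu_n)$ be the Chern class of $\cO(1)$. For $f:\mu_n\to\cS(i+1)$ over $T$, the projective bundle formula gives a unique expression $f_*c=a+s\cup c$ with $a\in H^2(T,\Z/n(i+1))$ and $s\in\cS(i)(T)$. Then $f\mapsto s$ is a retraction.

Let $W$ be a field. The last assertion is clear if $n$ is invertible, so assume that $n=p^m$ and $\mathrm{char}\,W=p$. After a finite separable extension, $W$ contains a finite field $\F$ over which there is an ordinary elliptic curve $\cE$ with $\cE[n]\simeq\Z/n\times\mu_n$. Let $\xi\in H^1(\cE,\Z/n)$ and $\eta\in H^1(\cE,\mu_n)$ be the components of $\delta$. For an $\F$-algebra $R$, put $C(i)=R\Gamma(R,\Z/n(i))$. We claim that
\[(1,\xi,\eta,\xi\eta):C(i+1)\oplus C(i+1)[-1]\oplus C(i)[-1]\oplus C(i)[-2]\to R\Gamma(\cE_R,\Z/n(i+1))\]
is an isomorphism.

It suffices to check this modulo $p$ and, by (S2), for polynomial rings $R$. The four classes give a basis of the Hodge cohomology of $\cE$. So the analogous maps for the sheaves $\Omega^\bullet$ are isomorphisms in every degree. These maps are compatible with the exact sequences
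\[0\to B^q\to Z^q\xrightarrow{C}\Omega^q\to0,\qquad0\to Z^q\to\Omega^q\to B^{q+1}\to0,\]
because $\eta$ is a logarithmic form. By induction on $q$, they are isomorphisms for the sheaves $B^q$ and $Z^q$ of exact and closed forms. The sequence $0\to\Omega^q_{\log}\to Z^q\xrightarrow{1-C}\Omega^q\to0$ now gives the claim.

It follows that $\Hr^1(\cE_T,\Z/n(i+1))=\cS(i+1)(T)\,\xi\oplus\cS(i)(T)\,\eta$. By Lemma \ref{kunneth}, the same group is $\Hom_T(\Z/n\times\mu_n,\cS(i+1))$. Comparing the second summands finishes the proof.
\end{proof}

\begin{lem}\label{glue}
Let $H_1,\dots,H_r$ be finite flat group schemes over $V_{j-1}$ killed by $n$. A form over $V_j$ extends over $V_{j-1}$ if its reduction over $k_j$ extends over $\cO_{k_j}$.
\end{lem}

\begin{proof}
Put $W=V_{j-1}$, $O=\cO_{k_j}=W/\mathfrak p$ and $t=t_j$. Let $R$ be a flat $W$-algebra, and put $\overline R=R/\mathfrak pR$. We claim that $R\Gamma(-,\Z/n(i))$ takes the Milnor square formed by $R$, $R[1/t]$, $\overline R$ and $\overline R[1/t]$ to a cartesian square.

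\'Etale cohomology with torsion coefficients has this property \cite{BM1}. By (S2), it then suffices to show that $t$ acts invertibly on the cone of $L\Omega^a_{R/\Z}\to L\Omega^a_{\overline R/\Z}$. This cone is an iterated extension of
\[L\Omega^a_{R/\Z}\otimes^L_W\mathfrak p[1]\qquad\text{and}\qquad L\Omega^{a-b}_{R/\Z}\otimes^L_WL\Omega^b_{O/W}\quad(b\geq1).\]
The element $t$ acts invertibly on $\mathfrak p$, which is the maximal ideal of $V_j$. It acts invertibly on $L_{O/W}$ because $O\otimes^L_WW/t=W/t$. This proves the claim.

For syntomic $R$ there is no negative cohomology, so the square of groups $H^0$ is cartesian. Hence the two given sections glue, and so do the identities expressing their additivity.
\end{proof}

\subsection{The case of abelian varieties}
The following statement contains Theorem \ref{good}.

\begin{theo}\label{abelian}
Let $r\geq2$, let $E$ be an $(r-1)$-local field, and let $\cX=\cA_1\times\dots\times\cA_r$ be a product of abelian schemes over $\cO_E$, with fibres $X$ and $Y$. For a form $h$ of weight $r-1$ on $\prod\cA_l[n]_E$, the following are equivalent.
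\begin{enumerate}
\item[(a)] The form $h$ annihilates the symbols.
\item[(b)] The class $\alpha_h$ vanishes on the generic fibre of an \'etale neighbourhood of some point of $Y$.
\item[(c)] The form $h$ extends over $\cO_E$.
\end{enumerate}
The extension in \textup{(c)} is unique.
\end{theo}

\begin{proof}
Every point of $\cA_l(L)$ extends over $\cO_L$, so (c) implies (a) by \eqref{vanish}. If $n$ is invertible in $\cO_E$, all the group schemes involved are finite \'etale. Then $h$ always extends uniquely, and all three conditions hold. We may therefore assume that $n=p^m$ and that $\cO_E$ has residue characteristic $p$. In this case (a) implies (b) by Theorem \ref{evaluation}.

Assume (b). Let $U\subset Y$ be the nonempty open set on which the section of $R^r\jmath_*\Z/n(r-1)$ defined by $\alpha_h$ vanishes. We show that $U=Y$. For $I\subset\{1,\dots,r\}$, put $\epsilon_I=\prod_{l\in I}\epsilon_l$. Let $y$ be a closed geometric point of $Y$. The variety $Y$ is smooth and geometrically irreducible. So, after a finite \'etale extension of $\cO_E$, there is a section $a$ of $\cX$ whose reduction satisfies $\overline a+\epsilon_I(y)\in U$ for every $I$. Put $f_I(x)=a+\epsilon_I(x)$. Additivity in each variable gives
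\[\alpha_h=\sum_I(-1)^{|I|}f_I^*\alpha_h.\]
Each term vanishes \'etale locally at $y$, so $y\in U$.

Thus $\alpha_h$ lies in the subgroup $\Hr^r(\cX,\tau_{\leq r-1}R\jmath_*\Z/n(r-1))$ of $\Hr^r(X,\Z/n(r-1))$. By (S4) there is an exact sequence
\begin{multline*}
\Hr^{r-2}(Y,\Z/n(r-2))\to\Hr^r(\cX,\Z/n(r-1))\\
\to\Hr^r(\cX,\tau_{\leq r-1}R\jmath_*\Z/n(r-1))\to\Hr^{r-1}(Y,\Z/n(r-2)).
\end{multline*}
The outer terms vanish by Lemma \ref{cube}. So $\alpha_h$ extends to a unique reduced class on $\cX$. Lemma \ref{kunneth}, applied over $\cO_E$ and over $E$, gives (c) and the uniqueness.
\end{proof}

We now pass to arbitrary finite flat group schemes and to the valuation rings of higher rank.

\begin{prop}\label{finiteflat}
Let $1\leq j\leq d$, and let $H_0,\dots,H_j$ be finite flat group schemes over $V$ killed by $n$. Let $h$ be a form of weight $j$ on $\prod H_l$ over $V_j$. Suppose that
\[h_*(a_0,\dots,a_j)=0\quad\text{in }H^{j+1}(V_{j,L},\Z/n(j))\]
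for every finite $L/k$ and all $a_l\in H^1(V_L,H_l)$. Then $h$ extends over $V_{j-1}$.
\end{prop}

\begin{proof}
By \S\ref{embed}, choose abelian schemes $\cA_l$ over $V$ and faithfully flat homomorphisms $q_l:\cA_l[n]\to H_l$. Put $E=k_j$, and let $h'$ be the pullback of the reduction $h_E$ to $\prod\cA_l[n]_E$.

Every finite extension of $E$ is $L_j$ for some finite $L/k$. The map $\cA_l(V_L)\to\cA_l(L_j)$ is surjective. Indeed, a point extends over the image of $V_L$ in $L_j$ by properness, and it then lifts by Hensel's lemma. So the hypothesis implies that $h'$ annihilates the symbols over $E$.

By Theorem \ref{abelian}, $h'$ extends to a form $\widetilde h$ over $\cO_E$. The uniqueness in that theorem holds for forms of weight $j$ on any $j+1$ finite flat group schemes killed by $n$, since it can be checked after a faithfully flat pullback as in \S\ref{embed}. Therefore $\widetilde h$ vanishes when its $l$-th variable is restricted to $\ker q_l$, because it does so over $E$. It thus descends to a form on $\prod H_l$ over $\cO_E$ extending $h_E$. We conclude by Lemma \ref{glue}.
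\end{proof}

\subsection{The case of semi-abelian varieties}

\begin{lem}\label{kummer}
Let $G$ have split semistable reduction. The image $\mathcal K(G)$ of $\delta:G(k)\to H^1(k,G[n])$ is generated by the image of $H^1(V,G[n]^f)$ and the classes $\nu_*\{t_l\}$, where $1\leq l\leq d$ and $\nu\in N_l$.
\end{lem}

\begin{proof}
We use induction on $d$ and the notation of \S\ref{filtration}. For $d=0$ the lemma is Lang's theorem.

Let $d\geq1$. The group $\cG^\sharp(k)$ is generated by $\cG^\sharp(\cO_k)$ and the points $\nu(t_d)$ with $\nu\in N_d$. Let $\mathcal K\subset H^1(\cO_k,P)$ be the image of $\cG^\sharp(\cO_k)$. Let $\mathcal K'\subset H^1(\cO_k,P)$ be generated by the image of $H^1(V,H)$ and the $\nu_*\{t_l\}$ with $l<d$ and $\nu\in N_l$. By \S\ref{unif}, it suffices to show that $\mathcal K=\mathcal K'$.

A $\cG^\sharp$-torsor is trivial if and only if its special fibre is trivial. So $\mathcal K$ is the inverse image of $\mathcal K(\overline G)$ under the reduction map $H^1(\cO_k,P)\to H^1(F,\overline G[n])$. By induction, $\mathcal K'\subset\mathcal K$.

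Next, every $\overline H$-torsor over $\overline V$ lifts to $V$. To see this, embed $H$ in an abelian scheme $\cB$. We have $H^1(\overline V,\cB)=0$ by the theorems of Lang and Hensel. So the torsor comes from a point of $(\cB/H)(\overline V)$, and this point lifts. By induction, $\mathcal K'$ maps onto $\mathcal K(\overline G)$.

Finally, let $Z$ be a $P$-torsor with a point $z\in Z(F)$. The $H_F$-orbit of $z$ is open and closed in $Z_F$. It lifts to an open and closed subscheme of $Z$, which is an $H_{\cO_k}$-torsor. Using $z$, we glue this to the trivial $\overline H$-torsor and obtain an $H$-torsor over $V$ inducing $Z$. Thus $\mathcal K'$ contains the kernel of reduction, and $\mathcal K'=\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma$ and $j$, and list the variables of $g$ in the order given by $\sigma$. Let $\nu=(\nu_l)_{l>j}$ with $\nu_l\in N_l(G_{\sigma(l)})$. By Lemma \ref{cancel}, there is a unique form $h_\nu$ of weight $j$ on $\prod_{l\leq j}G_{\sigma(l)}[n]^f$ over $k$ such that
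\[g(x_0,\dots,x_j,\nu_{j+1}\zeta_{j+1},\dots,\nu_d\zeta_d)=h_\nu(x_0,\dots,x_j)\,\zeta_{j+1}\cdots\zeta_d\]
for sections $\zeta_l$ of $\mu_n$. Choose bases of the $N_l$ and use the retraction of Lemma \ref{cancel}. This shows that the restriction of $g$ to $\Pi_{\sigma,j}$ vanishes, or extends over one of the rings $V_i$, if and only if all the $h_\nu$ do.

Let $L/k$ be finite, and let $t_1,\dots,t_d$ now denote parameters of $L$. For $a_l\in H^1(L,G_{\sigma(l)}[n]^f)$ we have
\begin{equation}\label{formula}
g_*\bigl(a_0,\dots,a_j,\nu_{j+1*}\{t_{j+1}\},\dots,\nu_{d*}\{t_d\}\bigr)=\pm h_{\nu*}(a_0,\dots,a_j)\cup\{t_{j+1},\dots,t_d\}.
\end{equation}

\underline{Step 1}: The conditions are necessary.

Suppose that $g$ annihilates the symbols. By Lemma \ref{kummer}, the class \eqref{formula} vanishes whenever the $a_l$ are defined over $V_L$.

We prove (2) by descending induction on $j$. Each $h_\nu$ extends over $V_j$. For $j=d$ this is trivial, and for $j<d$ it follows from the induction hypothesis and the inclusion $\Pi_{\sigma,j}\subset\Pi_{\sigma,j+1}$. By \eqref{formula} and \eqref{cup}, the extension satisfies the hypothesis of Proposition \ref{finiteflat}. Hence $h_\nu$ extends over $V_{j-1}$.

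For $j=0$, the form $h_\nu$ is a homomorphism $H_k\to\Z/n$, where $H=G_{\sigma(0)}[n]^f$. A point $x\in H(L)=H(V_L)$ defines a homomorphism $\Z/n\to H$ over $V_L$. Take $a_0=x_*\chi$, where $\chi$ generates $H^1(V_L,\Z/n)$. Then \eqref{formula} gives $h_\nu(x)\,\chi\cup\{t_1,\dots,t_d\}=0$, so $h_\nu(x)=0$. Since $\Z/n$ is \'etale, this proves (1).

\underline{Step 2}: The conditions are sufficient.

Assume (1) and (2). By Lemma \ref{kummer}, we must show that $g_*(a_0,\dots,a_d)=0$ when each entry is either \emph{finite}, that is, in $H^1(V_L,G_i[n]^f)$, or \emph{toric}, that is, of the form $\nu_*\{t_l\}$ with $\nu\in N_l(G_i)$.

We may assume that no $t_l$ occurs in two toric entries. For $d=1$, a product of two toric entries vanishes by (1). For $d\geq2$, apply Lemma \ref{cancel} to the two variables and use $\{t_l,t_l\}=\{t_l,-1\}$. This replaces a toric entry $\nu_*\{t_l\}$ by the finite entry $\nu_*\{-1\}$, and we repeat as needed.

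If all of $t_1,\dots,t_d$ occur, the product vanishes by (1). Otherwise, let $j$ be the largest index such that $t_j$ does not occur. For a suitable $\sigma$, the product has the shape \eqref{formula}. The remaining $j+1$ entries are defined over $V_{j-1,L}$, since $t_1,\dots,t_{j-1}$ are units in this ring. By (2), so is $h_\nu$. The product therefore vanishes by \eqref{vanish}.
\end{proof}

\section{Applications}\label{apps}

\subsection{Good reduction}
In this subsection $\cO_k$ has mixed characteristic $(0,p)$ and absolute ramification index $e$. We let $\cA_0,\dots,\cA_d$ be abelian schemes over $\cO_k$, with generic fibres $A_i$. By Theorem \ref{good}, $s_n=0$ for $n$ prime to $p$, so we take $n=p^m$. For the case $d=1$ of the next two results, compare \cite{RS,Ga1,Hi}.

\begin{cor}\label{ordinary}
Suppose that the special fibres are ordinary, and let $C_i$ be the identity component of $\cA_i[n]$. Then the image of $s_n$ is the image of
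\[H^{d+1}(k,C_0\otimes\dots\otimes C_d)\to H^{d+1}(k,A_0[n]\otimes\dots\otimes A_d[n]).\]
If $A_i[n]\subset A_i(k)$ for all $i$, it is free over $\Z/n$ of rank $\prod_i\dim A_i$.
\end{cor}

\begin{proof}
By duality, we must show that $g$ annihilates the symbols if and only if it vanishes on $\prod C_{i,k}$. \'Etale locally on $\prod\cA_i$, the torsor $\delta_i$ comes from a $C_i$-torsor. So this vanishing implies condition (b) of Theorem \ref{abelian}.

Conversely, suppose that $g$ extends over $\cO_k$. After a finite \'etale extension, each $C_i$ is a power of $\mu_n$. By Lemma \ref{cancel}, the generic fibre of a form of weight $d$ on $\mu_n^{d+1}$ over $\cO_k$ comes from a homomorphism $\mu_n\to\Z/n$ over $\cO_k$. Such a homomorphism is zero. The last assertion follows because all the Galois modules involved are then trivial.
\end{proof}

\begin{cor}\label{small}
If $e<p-1$, then $s_n=0$ for every $n$.
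\end{cor}

\begin{proof}
Put $r=d+1$, and let $Y$ be the special fibre of $\prod\cA_i$. Put $\cM_m=\imath^*R^r\jmath_*\mu_{p^m}^{\otimes d}$. By Theorem \ref{abelian}, it suffices to show that $\Hr^0(Y,\cM_m)=0$. The sheaves $\imath^*R^d\jmath_*\mu_{p^m}^{\otimes d}$ are generated by symbols \cite[Theorem 1.4]{BK}. So $0\to\cM_1\to\cM_m\to\cM_{m-1}$ is exact, and we may take $m=1$.

After a finite \'etale extension of $\cO_k$, we may assume that $k'=k(\zeta_p)$ is totally ramified over $k$. Let $I=\Gal(k'/k)$, and let $\varepsilon:I\hookrightarrow\F_p^\times$ give its action on a uniformizer modulo its square. Then $\cM_1=(\cM_1')^I$, where $\cM'_1$ is the corresponding sheaf over $k'$.

The sheaf $\cM'_1$ is filtered by the levels recalled in the appendix. By \cite[Corollary 1.4.1]{BK}, its graded pieces $\gr_s$ occur for $0<s\leq e'=pe|I|/(p-1)$, and $\gr_s\simeq\Omega_Y^{r-1}$ if $p\nmid s$. In the latter case $\Hr^0(Y,\gr_s)=0$ by the K\"unneth formula.

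The group $I$ acts on $\gr_s$ by $\varepsilon^{-s}$. This is seen on the generating symbols, using that $I$ acts by the same character on $\mu_p$ and on the leading term of $(\zeta_p-1)^p$. So only levels divisible by both $p$ and $|I|$ can contribute. There are none, since $e'<p|I|$.
\end{proof}

The bound is sharp for every $d$. Take $k$ with $\zeta_p\in k$ and $e=p-1$, and take canonical lifts of ordinary elliptic curves with $\cA_i[p]\simeq\Z/p\times\mu_p$, enlarging $k_0$ if necessary. By Corollary \ref{ordinary}, the image of $s_p$ has order $p$.

\subsection{Arbitrary reduction}

\begin{cor}\label{arbitrary}
Let $G_0,\dots,G_d$ be any nonzero semi-abelian varieties over a $d$-local field $k$. Let $K/k$ be a finite separable extension over which they have split semistable reduction, and let $g$ be a form of weight $d$ on $\prod G_i[n]$.
\begin{enumerate}
\item[(a)] If $g$ annihilates the symbols, then $g_K$ satisfies the conditions of Theorem \ref{main}.
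\item[(b)] If $g_K$ satisfies these conditions, then $[K:k]\,g$ annihilates the symbols.
\end{enumerate}
If $n$ is a power of a prime $\ell>2\max_i\dim G_i+1$, then $K$ can be chosen of degree prime to $n$. The conditions on $g_K$ are then necessary and sufficient.
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{main} over $K$. In (b), each class $g_*(\delta x_0,\dots,\delta x_d)$ over $L$ dies over $L\otimes_kK$, so it is killed by $[K:k]$.

For the last assertion, choose a prime $q\neq2,p$ that is a primitive root modulo $\ell$. Then $\ell$ does not divide the order of $\mathrm{GL}_s(\F_q)$ for $s<\ell-1$. Hence $K=k(\mu_q,G_0[q],\dots,G_d[q])$ has degree prime to $\ell$. Over $K$, the maximal torus of $G_i$ splits by Minkowski's lemma. Its abelian quotient is semistable by Raynaud's criterion \cite[IX.4.7]{SGA7}. So $G_i$ has a semi-abelian model over $\cO_K$. The special fibre again has rational $q$-torsion, and we repeat the argument over the residue fields.
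\end{proof}

\begin{exmp}\label{twist}
The factor in (b) is needed for every $d$. Let $p$ be odd and $n=2$. Let $A$ be the curve $y^2=x^3-x$ over $\Q_p$, and let $A'$ be its quadratic twist by $p$. Identify $A'[2]$ with $A[2]$, and let $h$ be the Weil pairing.

The Kummer image of $A(\Q_p)$ is the unramified subgroup, which is its own annihilator. Inertia acts by $-1$ on $A'[4]$, so a point of order $2$ of $A'$ has a ramified Kummer class. Hence $h_*(\delta x,\delta x')\neq0$ for some rational points $x,x'$.

Now take $k=\Q_p((t_2))\cdots((t_d))$, the groups $A,A',\G_m,\dots,\G_m$, and the form $g=h\cdot\zeta_2\cdots\zeta_d$. It does not annihilate $\{x,x',t_2,\dots,t_d\}$. Yet it satisfies (1) and (2) over $k(\sqrt p)$, because two of the factors have no toric part and $n$ is prime to $p$.
\end{exmp}

\appendix
\section{Extending a result of Saito and Sato}

Let $r\geq2$, and let $E$ be an $(r-1)$-local field with ring of integers $O$ and uniformizer $\pi$. We assume that its residue field $F$ has characteristic $p$, so that $\dim_F\Omega^1_F=r-2$.

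\begin{theo}\label{evaluation}
Let $\cX$ be a smooth $O$-scheme, and let $K$ be the fraction field of its strict henselization at a generic point of the special fibre. Suppose that $\alpha\in H^r(\cX_E,\Z/p^m(r-1))$ vanishes at every point of $\cX(\cO_L)$, for every finite $L/E$. Then $\alpha_K=0$.
\end{theo}

We first recall Kato's filtration. Assume that $E$ has characteristic $p$ or contains a primitive $p$-th root of unity $\zeta$. In the first case put $e'=\infty$. In the second, use $\zeta$ to identify $\mu_p$ with $\Z/p$, and put $\lambda=\zeta-1$ and $e'=\mathrm{ord}_\pi(\lambda^p)$.

Let $M$ be either $K$ or a finite unramified extension of $E$, and let $\overline M$ be its residue field. Here unramified means that $\cO_M$ is \'etale over $O$. For $z\in M$ with $\mathrm{ord}_\pi z>-e'$, let $\chi(z)\in H^1(M,\Z/p)$ be the Artin--Schreier class of $z$ in the first case, and the Kummer class of $1+\lambda^pz$ in the second. Put
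\[\omega^q=\Omega^q_{\overline M}\oplus\dlog\pi\wedge\Omega^{q-1}_{\overline M},\qquad\dlog(\pi^cb)=c\dlog\pi+\dlog\overline b\quad(b\in\cO_M^\times).\]
A \emph{symbol of level $s<e'$} is a class
\[\gamma=\chi(z)\cup\{b_1,\dots,b_{r-1}\},\qquad z=\pi^{-s}a,\quad a\in\cO_M^\times,\quad b_i\in M^\times.\]
For such a symbol put
\[\theta(\gamma)=\overline a\,\dlog z\wedge\dlog b_1\wedge\dots\wedge\dlog b_{r-1}.\]
In characteristic zero, a \emph{symbol of level $e'$} is any $\gamma=\{b_0,\dots,b_{r-1}\}$, and we put
\[\theta(\gamma)=\overline{\pi^{e'}\lambda^{-p}}\,\dlog b_0\wedge\dots\wedge\dlog b_{r-1}.\]
Let $\fil_s\subset H^r(M,\Z/p(r-1))$ be generated by the symbols of level at most $s$. The following facts are due to Bloch and Kato (\cite[\S\S4--5]{BK}, \cite{Ka2}, \cite[\S\S3--5]{Ka3}).
\begin{enumerate}
\item[(K1)] The filtration is exhaustive, and $\fil_{-1}=0$. For $M=K$, also $\fil_0=0$.
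\item[(K2)] For $0\leq s<e'$ there is a surjective homomorphism $\rho_s:\omega^{r-1}\to\gr_s$ sending $\overline a\dlog b_1\wedge\dots\wedge\dlog b_{r-1}$ to $\chi(\pi^{-s}a)\cup\{b_1,\dots,b_{r-1}\}$.
\item[(K3)] For integers $0<s\leq e'$, the rule $\gamma\mapsto\theta(\gamma)$ defines an injective homomorphism $\theta_s:\gr_s\to\omega^r$, the refined Swan conductor.
\end{enumerate}
From the definitions,
\begin{equation}\label{rsw}
\theta_s\rho_s(\eta)=d\eta-s\dlog\pi\wedge\eta\qquad(0<s<e').
\end{equation}

Let $B$ be a smooth $O$-algebra, and put $\overline B=B/\pi B$. Symbols over $B$, and their forms $\theta(\gamma)$ over $\overline B$, are defined in the same way with $a\in B^\times$ and $b_i\in\pi^\Z B^\times$. Let $\phi,\psi:B\to\cO_M$ be $O$-algebra maps that are congruent modulo $\pi^c$, with $c\geq1$. Then $(\psi-\phi)/\pi^c$ induces a derivation $D:\overline B\to\overline M$ along $\phi$. We write $\iota_D$ for contraction of forms with $D$, where $\iota_D\dlog\pi=0$.

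\begin{lem}\label{variation}
If $\gamma$ is a symbol of level $s$ over $B$, then $\psi\gamma-\phi\gamma\in\fil_{s-c}$. If $c\leq s$, its class in $\gr_{s-c}$ is $\rho_{s-c}(\iota_D\theta(\gamma))$.
\end{lem}

\begin{proof}
For $z\neq0$ and $v\in\pi\cO_M$ we have
\begin{equation}\label{steinberg}
\chi(z)\cup\{1+v\}=-\chi(z')\cup\{z''\},\qquad z'\in zv(1+\pi\cO_M),\quad\dlog z''=\dlog z\text{ in }\omega^1.
\end{equation}
In characteristic $p$, take $z'=zv/(1+v)$ and $z''=z/(1+v)$. Then $z\dlog(1+v)=dz'-z'\dlog z''$ in $\Omega^1_M$, which gives \eqref{steinberg}. In characteristic zero, put $u=\lambda^pz$ and $w=uv/(1+u)$. The Steinberg relations $\{(1+u)(1+w),-u(1+v)\}=0$ and $\{1+u,-u\}=0$ give
\[\{1+u,1+v\}=-\{1+w,-u(1+v)\}.\]
So we may take $z'=zv/(1+u)$ and $z''=-z(1+v)$.

Write $\psi b_i=\phi b_i\,(1+v_i)$, so that $v_i/\pi^c$ reduces to $Db_i/b_i$. Suppose that $s<e'$. Then $\chi(\psi z)=\chi(\phi z)+\chi(z_1)$, where $\pi^{s-c}z_1$ reduces to $Da$. Expand $\psi\gamma$ by multilinearity. By \eqref{steinberg}, the terms involving two or more of $z_1,v_1,\dots,v_{r-1}$ lie in $\fil_{s-2c}$. The term involving only $z_1$ has class $\rho_{s-c}(Da\,\bigwedge_l\dlog b_l)$. By \eqref{steinberg}, the term involving only $v_i$ has class
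\[\rho_{s-c}\Bigl((-1)^i\,a\,\frac{Db_i}{b_i}\,\dlog z\wedge\bigwedge_{l\neq i}\dlog b_l\Bigr).\]
Here we have omitted $\phi$ from the notation. These forms add up to $\iota_D\theta(\gamma)$.

For $s=e'$ we expand in the same way, using $\{1+v_i\}=\chi(\lambda^{-p}v_i)$. The term involving only $v_i$ gives the $i$-th term of $\iota_D\theta(\gamma)$, and the terms involving several $v_i$ lie in $\fil_{s-2c}$.
\end{proof}

\begin{lem}\label{jets}
Let $\overline B$ be a domain that is \'etale over $F[x_1,\dots,x_N]$, and let $0\neq\eta\in\Omega^{r-2}_{\overline B}$. There are a finite separable extension $F'/F$ and an $F$-algebra map $y:\overline B\to F'$ such that $y^*\eta\neq0$ in $\Omega^{r-2}_{F'}$.
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_{r-2}$ be a $p$-basis of $F$. Substituting $dx_i=\sum_lz_{il}\,d\tau_l$ in $\eta$ gives $\Phi\,d\tau_1\wedge\dots\wedge d\tau_{r-2}$ with $\Phi\in\overline B[z_{il}]$. The minors of a generic matrix are linearly independent, so $\Phi\neq0$. The locus $\Phi\neq0$ is \'etale over a nonempty open subset of the affine space with coordinates $x_i,z_{il}$. It therefore suffices to show that the points $(x_i,\partial x_i/\partial\tau_l)$ with $x_i\in F^{\mathrm{sep}}$ are dense in this space. This follows by taking $x_i=c_{i0}^p+\sum_lc_{il}^p\tau_l$, for which $\partial x_i/\partial\tau_l=c_{il}^p$.
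\end{proof}

\begin{proof}[Proof of Theorem \ref{evaluation}]
Suppose that $\alpha_K\neq0$. In characteristic zero we may adjoin $\zeta$, since this is an extension of degree prime to $p$. The ring $\cO_K$ is the filtered colimit of the coordinate rings $B$ of \'etale neighbourhoods. We may take these to be \'etale over $O[x_1,\dots,x_N]$, with $\overline B$ a domain. The hypothesis passes to such neighbourhoods, and we shrink them freely.

For $M=K$ and for finite extensions $M$ of $E$, the groups $H^{r-1}(M,\Z/p^a(r-1))$ are generated by symbols \cite[\S\S2, 5]{BK}. So $H^r(M,\Z/p(r-1))$ is the $p$-torsion subgroup of $H^r(M,\Z/p^m(r-1))$. After replacing $\alpha$ by a multiple and shrinking, we may thus assume that $m=1$.

Let $s\geq1$ be minimal with $\alpha_K\in\fil_s$. After shrinking, $\alpha$ is a sum of symbols over $B$ of levels at most $s$. Those of level $s$ give a form over $\overline B$,
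\[\theta=\theta_s(\alpha_K)=\theta'+\dlog\pi\wedge\theta'',\qquad\theta'\in\Omega^r_{\overline B},\quad\theta''\in\Omega^{r-1}_{\overline B},\]
which is nonzero by (K3). Since $\Omega^{r-1}_F=0$, every nonzero form of degree at least $r-1$ over $\overline B$ has a nonzero contraction with some $\partial_i=\partial/\partial x_i$.

\underline{Step 1}: We may assume that $\theta''\neq0$.

Suppose that $\theta''=0$. Then $p\mid s$. This is clear for $s=e'$. For $s<e'$ it follows from the identity $d\theta=s\dlog\pi\wedge\theta$, which is a consequence of (K2) and \eqref{rsw}.

Choose $i$ with $\eta=\iota_{\partial_i}\theta'\neq0$. Let $\phi:B\to\cO_K$ be the given map. By Hensel's lemma there is a map $\psi\equiv\phi\pmod\pi$ that sends $x_i$ to $x_i+\pi$ and fixes the other coordinates. Both maps factor through a smaller neighbourhood, on which $\beta=\psi\alpha-\phi\alpha$ again satisfies the hypothesis of the theorem. By Lemma \ref{variation}, $\beta_K$ lies in $\fil_{s-1}$ and has class $\rho_{s-1}(\eta)$. Since $p\mid s$, we have $s-1>0$, and \eqref{rsw} gives
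\[\theta_{s-1}(\beta_K)=d\eta+\dlog\pi\wedge\eta.\]
We replace $\alpha$ by $\beta$ and $s$ by $s-1$.

\underline{Step 2}: We find a point at which $\alpha$ is nonzero.

Choose $i$ with $\eta=\iota_{\partial_i}\theta''\neq0$, and then $y:\overline B\to F'$ as in Lemma \ref{jets}. Let $L/E$ be the unramified extension with residue field $F'$, and lift $y$ to $\phi:B\to\cO_L$. For $b\in\cO_L$, let $\psi$ be the lift of $y$ obtained from $\phi$ by adding $\pi^sb$ to the $i$-th coordinate. Apply Lemma \ref{variation} with $c=s$. Since $\fil_{-1}=0$ and $\Omega^{r-1}_{F'}=0$, we get
\[\psi\alpha-\phi\alpha=\rho_0(-\overline b\,\dlog\pi\wedge y^*\eta)\quad\text{in }H^r(L,\Z/p(r-1)).\]
As $b$ varies, the argument of $\rho_0$ runs through the whole one-dimensional $F'$-vector space $\omega^{r-1}$. The map $\rho_0$ is nonzero, because the generator of $H^r(L,\Z/p(r-1))$ described in \S\ref{duality} is a symbol of level $0$. So $\psi\alpha\neq\phi\alpha$ for some $b$, which contradicts the hypothesis.
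\end{proof}

\end{document}
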